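\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\rt}{d^{\rightleftarrows}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\Aff}{\mathrm{Aff}}

\title{The Size--Distortion Trade-off for Embedding Digraphs into DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clan embedding of a weighted digraph $G$ into a DAG is a DAG whose vertices are copies of the vertices of $G$, and whose edges are arbitrary as long as they do not underestimate distances. For $n$ vertices and $m$ edges, two results were known: distortion $O(\log n\log\log n)$ with $\tilde O(m)$ edges [Filtser, SODA 26], and distortion $1+o(1)$ with $m^{1+o(1)}$ edges [Haeupler, Jiang, and Saranurak, 2026]. We determine the whole trade-off. For $2\le t\le\log n$, the number of edges that is necessary and sufficient for distortion $t$ is, up to polylogarithmic factors,
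\[
(m+n)\cdot 2^{(\frac12+o(1))\cdot\log^2\left(\frac{\log n}{t}\right)}~.
\]
In particular, constant distortion is impossible with $\tilde O(m)$ edges, even in expectation. The best distortion at that size is $\log n/2^{\Theta(\sqrt{\log\log n})}$, which is sublogarithmic. It follows that Steiner points strictly improve stochastic embeddings of general digraphs into DAGs.
\end{abstract}

\tableofcontents

\section{Introduction}
A metric embedding replaces a complicated graph by a simple one with roughly the same distances, so that algorithms need only handle the simple case. For undirected graphs the simple objects are trees, and the price is well understood. Expected distortion $\Theta(\log n)$ is optimal for a random tree \cite{Bar96,FRT04}, and worst-case distortion $O(k)$ is achieved by $O(kn^{1/k})$ trees \cite{MN07}.

For digraphs the simple objects are DAGs (directed acyclic graphs). Assadi, Hoppenworth, and Wein \cite{AHW25} embedded every digraph into a random pair of DAGs with $\tilde O(m)$ edges and polylogarithmic expected distortion. Filtser \cite{Fil25} reduced the distortion to $O(\log n\log\log n)$. His main open problem was the best distortion possible with $\tilde O(m)$ edges, where even a constant had not been excluded. He also asked for a general trade-off and, following \cite{AHW25}, whether Steiner points help.

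Steiner points do help in planar and bounded-treewidth digraphs \cite{BCC+26}. For general digraphs, Haeupler, Jiang, and Saranurak \cite{HJS26} allowed a vertex to have many copies, and obtained distortion $1+1/\polylog(n)$ using $m^{1+o(1)}$ edges. This leaves a basic question. Can a digraph be made acyclic with both constant distortion and polylogarithmic overhead?

We study this question in a model that contains the distance-preserving constructions of \cite{AHW25,Fil25,HJS26}. It allows both copies of vertices and arbitrary shortcut edges. The name is borrowed from the undirected notion of Filtser and Le \cite{FL21} (see also \cite{BM03}).

\begin{definition}[Clan Embedding into a DAG]\label{def:clan}
A clan embedding of a weighted digraph $G=(V,E,w)$ is a weighted DAG $D$ with a map $\pi:V(D)\to V$, such that every edge $(x,y)$ of $D$ has finite weight at least $d_G(\pi(x),\pi(y))$. The vertices in $\pi^{-1}(v)$ are the copies of $v$. For $u,v\in V$, let $d_D(u,v)$ be the minimum distance in $D$ from a copy of $u$ to a copy of $v$.
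\begin{itemize}[noitemsep]
\item The size of the embedding is $|E(D)|$.
\item It has distortion $t$ if $d_D(u,v)\le t\cdot d_G(u,v)$ whenever $v$ is reachable from $u$.
\item A distribution over clan embeddings has expected distortion $t$ if $\E[d_D(u,v)]\le t\cdot d_G(u,v)$ for all such pairs.
\end{itemize}
\end{definition}

The inequality $d_D(u,v)\ge d_G(u,v)$ is automatic. A pair or a collection of dominating DAGs over $V$ becomes a clan embedding by taking a disjoint union. The DAG projections that \cite{HJS26} construct for distances are the special case where every edge of $D$ is a copy of an edge of $G$.

Our main result is a pair of matching bounds. Throughout the paper, logarithms are in base $2$, $n$ is sufficiently large, and
\[
\gamma:=\frac{\log n}{t}~.
\]

\begin{theorem}[Lower Bound]\label{thm:lb}
For every $1\le t\le\log n/(\log\log n)^7$ there is an unweighted digraph with $n$ vertices and at most $3n$ edges, such that every distribution over clan embeddings with expected distortion $t$ has in its support a DAG of size at least
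\[
n\cdot2^{\frac12\log^2\gamma-O(\log\gamma\cdot\log\log\log n)}~.
\]
\end{theorem}

\begin{theorem}[Upper Bound]\label{thm:ub}
For every $2\le t\le\log n$, every digraph with $n$ vertices, $m$ edges, and arbitrary positive weights has a clan embedding with distortion $t$ and size
\[
O\big((m+n)\log^3n\big)\cdot2^{\frac12\log^2\gamma+O(\log\gamma\cdot\log\log\log n)}~.
\]
\end{theorem}

The lower bound holds even for expected distortion. The upper bound is a single DAG with a worst-case guarantee, and its size does not depend on the aspect ratio. For every constant distortion $t\ge2$, the optimal overhead is therefore $2^{(\frac12+o(1))(\log\log n)^2}$, so the question above has a negative answer. This is a directed phenomenon. Undirected graphs with polynomial weights have near-linear hopsets with constant stretch and polylogarithmic hopbound \cite{BP20}, and one layer per hop turns such a hopset into a clan embedding of size $\tilde O(m+n)$.

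Substituting $\log\gamma=\Theta(\sqrt{\log\log n})$ in the two theorems settles the near-linear regime.

\begin{corollary}[Near-Linear Size]\label{cor:near}
Every digraph has a clan embedding of size $O((m+n)\log^4n)$ and distortion $\log n/2^{\sqrt{\log\log n}}$. Conversely, for every constant $c>0$, size $O((m+n)\log^cn)$ forces expected distortion at least $\log n/2^{(\sqrt{2c}+o(1))\sqrt{\log\log n}}$ on some digraphs.
\end{corollary}

\subsection{Stochastic Embeddings and DAG Covers}
In a \emph{stochastic embedding into DAGs} \cite{AHW25,Fil25}, one samples two dominating DAGs over $V$, and every reachable pair must be connected in exactly one of them. The expected distortion is measured in that DAG, and the sparsity is the largest number of edges in a DAG. A \emph{DAG cover} is a collection of dominating DAGs over $V$ in which every pair has low distortion in some member. In the \emph{Steiner} versions, the DAGs may have additional vertices. Theorem~\ref{thm:ub} carries over to both.

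\begin{corollary}[Steiner Points Help]\label{cor:steiner}
\leavevmode
\begin{enumerate}[noitemsep,topsep=2pt]
\item Every digraph has a Steiner DAG cover with $2\lceil\log n\rceil$ DAGs, $\tilde O(m+n)$ edges in total, and distortion $\log n/2^{\sqrt{\log\log n}}$.
\item Every digraph with polynomial aspect ratio has a Steiner stochastic embedding into DAGs with sparsity $\tilde O(m+n)$ and expected distortion $1+\log n/2^{\sqrt{\log\log n}}$.
\item Without Steiner points, sparsity $\tilde O(m+n)$ forces expected distortion $\Omega(\log n/(\log\log n)^{11})$ on some unweighted digraphs.
\end{enumerate}
\end{corollary}

Table~\ref{tab:results} compares these results with earlier work. Two limitations should be noted. Theorem~\ref{thm:lb} concerns Steiner points that are copies of vertices of $G$, and we do not prove it for arbitrary Steiner points. Theorem~\ref{thm:ub} is existential, whereas \cite{AHW25,Fil25,HJS26} also give fast algorithms.

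\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Distortion}&\textbf{Size}&\textbf{Copies}&\textbf{Bound}&\textbf{Ref}\\\hline
$\tilde O(\log^3n)$&$\tilde O(m)$&no&upper&\cite{AHW25}\\
$O(\log n\log\log n)$&$\tilde O(m)$&no&upper&\cite{Fil25}\\
$1+1/\polylog(n)$&$m^{1+o(1)}$&yes&upper&\cite{HJS26}\\\hline
$\log n/2^{\Theta(\sqrt{\log\log n})}$&$\tilde O(m)$&yes&tight&Corollary~\ref{cor:near}\\
$(\log n)^{a}$, fixed $0<a<1$&$m\cdot2^{(\frac{(1-a)^2}{2}+o(1))(\log\log n)^2}$&yes&tight&Theorems~\ref{thm:lb}, \ref{thm:ub}\\
any constant $t\ge2$&$m\cdot2^{(\frac12+o(1))(\log\log n)^2}$&yes&tight&Theorems~\ref{thm:lb}, \ref{thm:ub}\\\hline
\end{tabular}
\caption{\small Embeddings of general digraphs into DAGs, for $m\ge n$. The first three rows assume polynomial aspect ratio. ``Copies'' means that a single DAG may contain several copies of a vertex.}\label{tab:results}
\end{table}

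\section{Technical Ideas}
Both bounds come from a hierarchy in which the size of the graph is squared at every level. A level with $N$ vertices multiplies the overhead by about $\frac{\log N}{t}$. The product of these factors is $\gamma\cdot\frac\gamma2\cdot\frac\gamma4\cdots\approx2^{\frac12\log^2\gamma}$.

\subsection{The Upper Bound}
\paragraph*{Paying for cut edges with copies.}
A directed low diameter decomposition (LDD) \cite{BNW25,BFHL25} deletes a few edges so that the remaining strongly connected components have small diameter. The construction of \cite{HJS26} recurses on the components with few vertices, handles the others through their centers, and concatenates several copies of the result. A path then crosses a deleted edge by moving to the next copy. We follow this plan. As in Thorup--Zwick emulators \cite{TZ06}, we reduce $N$ vertices to $\sqrt N$, so that we can afford an edge between every two centers.

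\paragraph*{One decomposition for all scales.}
Using a separate LDD for every distance scale would cost a logarithmic factor at each level, which is too much here. Instead, let $R(u)$ be the radius at which the roundtrip ball around $u$ exceeds $\sqrt N$ vertices. We divide the weight of every edge by the radius of its tail, and apply one LDD of constant diameter. All components then have at most $\sqrt N$ vertices.

With $2z$ copies, a path that meets fewer than $2z$ deleted edges is simply followed. Any other path jumps from one of its first $z$ deleted edges to one of its last $z$, through two centers. Choosing the cheapest such jump adds only $\tilde O(\log N)/z$ to the expected distortion. Thus $z\approx\frac{\log N}{t}$ suffices.

\subsection{The Lower Bound}
\paragraph*{A hierarchy of gadgets.}
Abboud, Bodwin, and Pettie \cite{ABP18} proved lower bounds for spanners and hopsets by repeatedly substituting a hard graph into a product of Behrend-type graphs \cite{Beh46,Hes03}. The paths in their graphs are forced only at stretch close to $1$. We need paths that are forced at stretch up to nearly $\log n$. We also need many cycles, since a DAG embeds into itself for free.

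We therefore arrange the gadgets along a random Cayley digraph of a group $\Aff(\F_p)\times Y\times Y$. The affine factor gives large girth, so a short walk must use the intended generators. Once the number of steps is known, convexity in the abelian factors forces the walk to enter and leave each gadget through the intended ports. The ports only multiply by central elements. Hence the Cayley digraph is an expander for every fixed choice of ports.

\paragraph*{Counting disjoint occurrences.}
The graph has far more two-edge paths than edges, so a small DAG cannot shortcut many of them. A topological order of the DAG then yields one word that contains most of a random forced path as a subsequence. To show that this word is long, we bound a stronger quantity: the expected number of \emph{disjoint} occurrences of the path. This bound is linear in the length of the word, and so it multiplies across levels. At a single level, a walk on an expander rarely stays inside a short block of the word. An occurrence of a walk with $\ell$ steps must therefore use up nearly $\ell$ blocks.

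\section{Preliminaries}
We set
\[
h:=\lceil\log\log n\rceil~.
\]
SCC stands for strongly connected component. We write $w(P)$ for the weight of a walk $P$, and $|P|$ for its number of edges. The \emph{roundtrip distance} $\rt(u,v)=d_G(u,v)+d_G(v,u)$ is a metric on each SCC. Let $B(v,r)=\{u\mid\rt(u,v)\le r\}$. An \emph{interval} of a word is a set of consecutive positions. The norm $\|\cdot\|$ of a matrix is its largest singular value.

We use the following two results.

\begin{lemma}[Directed LDD \cite{BFHL25}]\label{lem:ldd}
There is a constant $c_0\ge1$ with the following property. Let $G$ be a digraph with positive weights $w$ and at most $N\le n$ vertices, and let $\delta>0$. There is a random set $S$ of edges such that $d_G(u,v)\le\delta$ for all $u,v$ in the same SCC of $G\setminus S$, and $\Pr[e\in S]\le\beta(N)\cdot w(e)/\delta$ for every edge $e$, where $\beta(N)=c_0h\log N$.
\end{lemma}
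The loss proved in \cite{BFHL25} is $O(\log N\log\log N)$. Real weights reduce to integer weights by scaling and rounding up.

\begin{lemma}[Matrix Hoeffding \cite{Tro12}]\label{lem:hoeffding}
Let $X_1,\dots,X_\Delta$ be independent random $N\times N$ matrices with $\E X_e=0$ and $\|X_e\|\le1$. Then $\Pr\big[\|\frac1\Delta\sum_eX_e\|\ge\lambda\big]\le2N\exp(-\Delta\lambda^2/8)$.
\end{lemma}

\section{The Embedding}\label{sec:construction}
We construct clan embeddings in which every vertex $v$ has two distinguished copies $v^\vin,v^\vout$, which may coincide. Say that \emph{$(N,\tau,s)$ is achievable} if every digraph $G=(V,E,w)$ with at most $N$ vertices has a random such embedding $D$, always of size at most $s\cdot(|V|+|E|)$, with
\[
\E\left[d_D(u^\vin,v^\vout)\right]\le\tau\cdot d_G(u,v)\qquad\text{for all reachable pairs, including }u=v~.
\]
If $N<2$, then $(N,1,1)$ is trivially achievable. The recursive step is the following lemma.

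\begin{lemma}\label{lem:step}
Let $1\le N\le n$ and $\tau,s\ge1$, and let $z$ be a positive integer. If $(\sqrt N,\tau,s)$ is achievable, then so is $\big(N,\ \tau+\frac{10\beta(N)}{z},\ 2z(s+2)\big)$.
\end{lemma}

Fix $G=(V,E,w)$ with $|V|\le N$. This section describes the DAG, and Section~\ref{sec:analysis} bounds its distortion.

\subsection{Local Radii, Hubs, and the Cut Set}
Call an SCC of $G$ \emph{big} if it has more than $\sqrt N$ vertices. For $v$ in a big SCC, let $R(v)>0$ be the smallest $r$ with $|B(v,r)|>\sqrt N$. By the triangle inequality,
\begin{equation}\label{eq:lip}
R(v)\le R(u)+\rt(u,v)~.
\end{equation}

We select hubs greedily, as in the density nets of \cite{CDG06}. Go over the vertices of the big SCCs in non-decreasing order of $R$. Make $v$ a \emph{hub} if $B(v,R(v))$ is disjoint from the corresponding balls of all earlier hubs. The set $A$ of hubs satisfies $|A|\le|V|/\sqrt N$, so $|A|^2\le|V|$. The ball of every vertex $u$ in a big SCC meets the ball of a hub $a(u)$ whose radius is at most $R(u)$. Hence
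\begin{equation}\label{eq:hub}
\rt(u,a(u))\le2R(u)~.
\end{equation}

In every big SCC $Q$, apply Lemma~\ref{lem:ldd} to $G[Q]$ with $\delta=\frac15$ and the weights
\[
w'(u,v):=\frac{w(u,v)}{R(u)}~.
\]
Let the \emph{cut set} $S$ be the union of the resulting sets. An edge $(u,v)$ inside a big SCC is cut with probability at most $5\beta(N)w(u,v)/R(u)$, and no other edge is cut. So for every path $P$,
\begin{equation}\label{eq:cutcost}
\E\Big[\sum_{(u,v)\in P\cap S}R(u)\Big]\le5\beta(N)\cdot w(P)~.
\end{equation}

\begin{claim}\label{clm:small}
Every SCC $C$ of $G\setminus S$ has at most $\sqrt N$ vertices.
\end{claim}
\begin{proof}
We may assume that $C$ lies in a big SCC of $G$. Fix $u\in C$. For every $v\in C$ there is a closed walk $P$ through $u$ and $v$ with $w'(P)\le\frac25$. Every vertex $y$ of $P$ has $\rt(u,y)\le w(P)$, and so $R(y)\le R(u)+w(P)$ by \eqref{eq:lip}. Therefore
\[
\frac25\ \ge\ w'(P)\ \ge\ \frac{w(P)}{R(u)+w(P)}~,
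\]
which gives $w(P)\le\frac23R(u)$. Thus $C\subseteq B(u,\frac23R(u))$. This ball has at most $\sqrt N$ vertices by the minimality of $R(u)$.
\end{proof}

\subsection{DAG Construction}
For every SCC $C$ of $G\setminus S$, sample an embedding of $G[C]$ with parameters $(\sqrt N,\tau,s)$. Take their disjoint union. For every edge $(u,v)\in E\setminus S$ between different SCCs of $G\setminus S$, add the edge $(u^\vout,v^\vin)$ with weight $w(u,v)$. Call the result $F$. It is acyclic because the SCCs are topologically ordered, and it has at most $s(|V|+|E|)$ edges.

A path $P$ from $u$ to $v$ in $G\setminus S$ meets every SCC in a contiguous subpath. Hence
\begin{equation}\label{eq:sheet}
\E\left[d_F(u^\vin,v^\vout)\mid S\right]\le\tau\cdot w(P)~.
\end{equation}

The DAG $D$ consists of the following parts, in this order:
\[
F_1,\ \dots,\ F_z,\ \ A',\ A'',\ \ F_{z+1},\ \dots,\ F_{2z}~.
\]
Here each $F_r$ is a copy of $F$, with distinguished vertices $v^\vin_r,v^\vout_r$. The sets $A',A''$ contain copies $a',a''$ of every hub $a$. We add these edges:
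\begin{enumerate}[label=(\roman*),noitemsep]
\item $(u^\vout_r,v^\vin_{r+1})$, for every $r<2z$ and $(u,v)\in S$;
\item $(v^\vout_r,v^\vout_{r+1})$, for every $r<2z$ and $v\in V$;
\item $(u^\vout_z,a(u)')$ and $(a(u)'',v^\vin_{z+1})$, for every $(u,v)\in S$;
\item $(a_1',a_2'')$, for all hubs $a_1,a_2$ such that $a_2$ is reachable from $a_1$, including $a_1=a_2$.
\end{enumerate}
The weight of each new edge is the distance in $G$ between the vertices that its ends copy. The distinguished copies of $v$ in $D$ are $v^\vin_1$ and $v^\vout_{2z}$.

All new edges go forward in the order of the parts, so $D$ is a clan embedding. Its size is at most
\[
2z(s+1)(|V|+|E|)+2|E|+|V|\ \le\ 2z(s+2)(|V|+|E|)~.
\]

\section{Distortion Analysis}\label{sec:analysis}
\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $P$ be a shortest path from $x$ to $y$ in $G$, and condition on $S$. The cut edges split $P$ into subpaths of $G\setminus S$, to which \eqref{eq:sheet} applies.

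Suppose first that $P$ has fewer than $2z$ cut edges. Follow the $r$'th subpath in $F_r$, cross the cut edges using edges of type (i), and finish at $y^\vout_{2z}$ using the zero-weight edges of type (ii). The expected weight is at most $\tau\cdot w(P)$.

Otherwise, let $(u,v)$ minimize the radius of its tail among the first $z$ cut edges of $P$. Let $(\tilde u,\tilde v)$ do the same among the last $z$. These two groups of edges are disjoint, so
\[
R(u)+R(\tilde u)\le\frac1z\sum_{(p,q)\in P\cap S}R(p)~.
\]
The prefix $P[x,u]$ has fewer than $z$ cut edges, so it can be followed as above from $x_1^\vin$ to $u^\vout_z$. Likewise, the suffix $P[\tilde v,y]$ can be followed from $\tilde v^\vin_{z+1}$ to $y^\vout_{2z}$. Connect the two by
\[
u_z^\vout\to a(u)'\to a(\tilde u)''\to\tilde v^\vin_{z+1}~.
\]
By the triangle inequality and \eqref{eq:hub}, these three edges weigh at most
\[
\rt(u,a(u))+w(P[u,\tilde v])+\rt(\tilde u,a(\tilde u))\ \le\ w(P[u,\tilde v])+2R(u)+2R(\tilde u)~.
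\]

In both cases the conditional expectation of $d_D(x^\vin_1,y^\vout_{2z})$ is at most $\tau\cdot w(P)+\frac2z\sum_{(p,q)\in P\cap S}R(p)$. Taking the expectation over $S$ and using \eqref{eq:cutcost} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}
We have $n^{2^{-(h+1)}}<2$. Starting from the trivial embedding, apply Lemma~\ref{lem:step} for $j=h,h-1,\dots,0$ with
\[
N=n^{2^{-j}},\qquad z=z_j:=\lceil X/2^j\rceil,\qquad\text{where }X:=40c_0h(h+1)\gamma~.
\]
Since $\beta(N)=c_0h2^{-j}\log n$, each step adds at most $\frac{t}{4(h+1)}$ to the expected distortion. The final expected distortion is at most $1+t/4$.

As $2z(s+2)+4\le2z(s+4)$, the final size parameter is at most $5\cdot2^{h+1}\prod_jz_j$. Only indices with $2^j<X$ have $z_j>1$, and for them $z_j\le2X/2^j$. Using $\log X=\log\gamma+O(\log h)$, we get
\[
\log\prod_jz_j\ \le\ \tfrac12\log^2X+O(\log X)\ =\ \tfrac12\log^2\gamma+O(\log\gamma\cdot\log h+\log^2h)~.
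\]
Both $2^{h+1}$ and $2^{O(\log^2h)}$ are $O(\log n)$.

It remains to obtain a worst-case guarantee. The excess $d_D(u^\vin,v^\vout)-d_G(u,v)$ is non-negative. By Markov's inequality, with probability at least $\frac12$ the pair $(u,v)$ has distortion at most $1+t/2\le t$. Take $2\lceil\log n\rceil+1$ independent samples. With positive probability, every pair is satisfied in one of them. Fix such samples, take their disjoint union, and join new copies $v^\vin,v^\vout$ to the distinguished copies in all the samples by zero-weight edges. This costs one more factor of $O(\log n)$. \qed

\subsection{Proof of Corollary~\ref{cor:steiner}, Items 1 and 2}
Let $D$ be the DAG just constructed, with $t=\log n/2^{\sqrt{\log\log n}}$. Every DAG below is a clan embedding in which one copy of each vertex is declared to be the vertex itself. The remaining copies are Steiner points. All these DAGs are therefore dominating.

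For item 1, number the vertices in binary. For each bit position and each bit value, take a copy of $D$. In this copy declare $v^\vin$ to be $v$ if the bit of $v$ has this value, and otherwise declare $v^\vout$ to be $v$. Every pair $u\ne v$ is represented by $(u^\vin,v^\vout)$ in some copy.

For item 2, sample $(D_1,D_2)$ from the stochastic embedding of \cite[Theorem~1]{Fil25}. It has expected distortion $T=O(\log n\log\log n)$ and sparsity $O((m+n)\log^2n)$. Independently, put every vertex into one of $q=\lceil T\rceil$ uniformly random buckets.

The first DAG consists of $q$ copies of $D_1$, called blocks, with a copy of $D$ between every two consecutive blocks. A vertex $v$ in bucket $i$ is identified with its copy in block $i$. It has a zero-weight edge to $v^\vin$ in the copy of $D$ that follows its block, if there is one. It also has a zero-weight edge from $v^\vout$ in every copy of $D$ that precedes its block. The second DAG is built in the same way from $D_2$, with the buckets in reverse order.

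Consider a reachable pair $u\ne v$. If $u$ and $v$ are in different buckets, then exactly one of the two DAGs connects them, with distortion at most $t$. If they are in the same bucket, which happens with probability $1/q$, then a path between them cannot leave their block. Their distances are then exactly those in $D_1$ and $D_2$. The expected distortion is at most $t+T/q\le t+1$. \qed

\section{Lower Bound}\label{sec:lb}
Fix $1\le t\le\log n/(\log\log n)^7$. We use the parameters
\begin{gather*}
J=\left\lfloor\log(\gamma/h^6)\right\rfloor,\qquad K=\lceil160\,th\rceil,\qquad\Delta=4^h,\qquad N_0=2^{\lceil th^5\rceil},\\
\ell_k=2^k\cdot2h^2,\qquad\Lambda_k=\ell_1\ell_2\cdots\ell_k\quad(\Lambda_0=1)~.
\end{gather*}
The construction has $J$ levels. Note that $1\le J\le h$, $\ t\le2^h$, and $\Lambda_J\le2^{h^2}$.

\subsection{The Groups}
For $k=1,\dots,J$ we define a group $\Gamma_k$ and put $N_k=|\Gamma_k|$.

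Let $d=h+2$ and $q=\lceil(dN_{k-1})^{1/h}\rceil$. The squared Euclidean norm takes at most $dq^2$ values on $\{0,\dots,q-1\}^d$, and $q^d/(dq^2)\ge N_{k-1}$. So this box contains distinct points $y_1,\dots,y_{N_{k-1}}$ of equal norm, as in \cite{Beh46}. View them in $Y=\Z_{\ell_kq}^d$. They satisfy
\begin{equation}\label{eq:convex}
y_{i_1}+\dots+y_{i_{\ell_k}}=\ell_k\cdot y_i\ \text{ in }Y\qquad\Longrightarrow\qquad i_1=\dots=i_{\ell_k}=i~.
\end{equation}
Indeed, no wrap-around occurs, and a point on a sphere is not an average of other points on it.

Let $g=K\ell_k$, and let $p$ be a prime with $3g\Delta^{2g+2}<p\le6g\Delta^{2g+2}$. Let $\Aff(\F_p)$ be the group of matrices $\left(\begin{smallmatrix}u&v\\0&1\end{smallmatrix}\right)$ over $\F_p$ with $u\ne0$. Set
\[
\Gamma_k=\Aff(\F_p)\times Y\times Y,\qquad a_i=(\mathrm{id},y_i,0),\qquad b_j=(\mathrm{id},0,y_j)~.
\]
The elements $a_i,b_j$ are central, and $N_k\ge N_{k-1}$. Let $M_k=N_0N_1\cdots N_k$.

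\begin{claim}\label{clm:groupsize}
$M_J\le n/12$.
\end{claim}
\begin{proof}
We have $\log|Y|=d\log(\ell_kq)\le(1+\frac2h)\log N_{k-1}+O(h^2)$, and $\log|\Aff(\F_p)|=O(gh)=O(2^kth^4)$. Hence
\[
\frac{\log N_k}{2^k}\le\Big(1+\frac2h\Big)\frac{\log N_{k-1}}{2^{k-1}}+O(th^4)~.
\]
Since $k\le h$, it follows that $\log N_k=O(2^kth^5)$. Summing, $\log M_J=O(2^Jth^5)=O(\frac{\log n}{h})$.
\end{proof}

Let $\Pi$ be the $N_k\times N_k$ matrix whose entries all equal $1/N_k$. The expansion argument below is that of the Alon--Roichman theorem \cite{AR94}.

\begin{lemma}\label{lem:generators}
There are $s_1,\dots,s_\Delta\in\Gamma_k$ with the following properties.
\begin{enumerate}[noitemsep,topsep=2pt]
\item Girth: the products $s_{e_1}\cdots s_{e_r}$ of distinct words $(e_1,\dots,e_r)$ with $0\le r\le g$ have distinct $\Aff(\F_p)$-components.
\item Expansion: for every $c\in\Gamma_k$, the transition matrix $T$ of the walk $z\mapsto zs_ec$, with $e$ uniform in $[\Delta]$, satisfies $\|T-\Pi\|\le\frac1{32h}$.
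\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $s_e$ independently and uniformly, and let $u_e,v_e$ be the entries of their affine components. The upper right entry of the product of a word is
\[
\sum_{i=1}^ru_{e_1}\cdots u_{e_{i-1}}v_{e_i}~.
\]
As a polynomial, this entry determines the word, because its monomial of degree $i$ identifies $e_i$. By the Schwartz--Zippel lemma, two distinct words collide with probability at most $g/(p-1)$. There are at most $\Delta^{g+1}$ words, so the girth property fails with probability at most $\frac13$.

Let $U(s)$ be the permutation matrix of $z\mapsto zs$. The matrices $U(s_e)-\Pi$ have mean zero and norm at most $1$. By Lemma~\ref{lem:hoeffding}, their average has norm above $\frac1{32h}$ with probability at most $2n\exp(-4^h/(8192h^2))<\frac13$. Finally, $T-\Pi$ is this average multiplied by $U(c)$, so its norm does not depend on $c$.
\end{proof}

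\subsection{The Hard Digraph and its Canonical Paths}
We define unweighted digraphs $G_0,\dots,G_J$. The digraph $G_k$ has $N_k$ \emph{inputs} and $N_k$ \emph{outputs}, each numbered arbitrarily.

The digraph $G_0$ is a \emph{star}. It has a \emph{center}, an \emph{entry edge} from every input to the center, and an edge from the center to every output. A two-edge path from an input to an output of a star is a \emph{crossing}.

For $k\ge1$, the digraph $G_k$ has, for every $z\in\Gamma_k$, an input $\vin_z$, an output $\vout_z$, and a copy of $G_{k-1}$ called \emph{gadget $z$}. They are joined by \emph{links}, each of which is a directed path with $\Lambda_{k-1}$ edges and new interior vertices. For all $z\in\Gamma_k$, $i,j\in[N_{k-1}]$, and $e\in[\Delta]$, there is a link
\begin{itemize}[noitemsep]
\item from $\vin_z$ to input $i$ of gadget $za_i$;
\item from output $j$ of gadget $z$ to $\vout_{zb_j}$;
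\item from $\vout_z$ to $\vin_{zs_e}$.
\end{itemize}
The stars in $G_k$ have $M_k$ entry edges and $N_0M_k$ crossings in total.

\begin{claim}\label{clm:graphsize}
$|E(G_J)|\le6M_J$, and $2M_J\le|V(G_J)|\le12M_J$.
\end{claim}
\begin{proof}
We have $|E(G_k)|=N_k\big(|E(G_{k-1})|+(2N_{k-1}+\Delta)\Lambda_{k-1}\big)$ and $\Delta\le N_{k-1}$. The ratio $|E(G_k)|/M_k$ starts at $2$, and at level $k$ it grows by at most $3N_{k-1}\Lambda_{k-1}/M_{k-1}$. This is $3$ for $k=1$, and at most $3\Lambda_J/N_0\le1/h$ for $k\ge2$. The bounds on the number of vertices hold because the stars are disjoint and no vertex is isolated.
\end{proof}

\paragraph*{Canonical paths.}
A random canonical path of $G_0$ is a uniformly random crossing. For $k\ge1$, choose independently a uniform $x\in\Gamma_k$, uniform indices $e_1,\dots,e_{\ell_k-1}\in[\Delta]$, and a random canonical path $P'$ of $G_{k-1}$. Say that $P'$ goes from input $i$ to output $j$. The canonical path $P$ starts at $\vin_x$ and passes through the gadgets
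\begin{equation}\label{eq:walk}
z_1=xa_i,\qquad z_{r+1}=z_r\,s_{e_r}\,a_ib_j\quad(1\le r<\ell_k)~.
\end{equation}
It follows $P'$ inside each of these gadgets, takes the link of $s_{e_r}$ between gadgets $z_r$ and $z_{r+1}$, and ends at $\vout_{z_{\ell_k}b_j}$.

Every $z_r$ is uniform and independent of $P'$. By induction, $P$ has the following properties:
\begin{itemize}[noitemsep]
\item It has $\Lambda_k$ crossings, and each of them is uniformly distributed over all crossings of $G_k$.
\item Its length is at most $(3k+2)\Lambda_k$.
\end{itemize}

The next lemma says that avoiding a crossing costs $K$ edges on average.

\begin{lemma}\label{lem:forced}
Let $P$ be a canonical path of $G_k$, and let $Q$ be any walk in $G_k$ with the same endpoints. Then at least $\Lambda_k-|Q|/K$ of the crossings of $P$ appear in $Q$, in the same order.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ we have $Q=P$. For $k\ge1$, the walk $Q$ consists of some number $r$ of passes through gadgets. Pass $c$ enters at an input $i_c$ and leaves at an output $j_c$, and consecutive passes are separated by the links of generators $s_{f_1},\dots,s_{f_{r-1}}$. If $r>g=K\ell_k$, then $|Q|\ge r\Lambda_{k-1}>K\Lambda_k$, and there is nothing to prove.

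Suppose that $r\le g$. Since $P$ and $Q$ have the same endpoints,
\[
s_{f_1}\cdots s_{f_{r-1}}\cdot\prod_{c=1}^ra_{i_c}b_{j_c}\ =\ s_{e_1}\cdots s_{e_{\ell_k-1}}\cdot(a_ib_j)^{\ell_k}~.
\]
Compare the affine components. By the girth property, $r=\ell_k$ and $f_c=e_c$ for all $c$. Now cancel the generators and apply \eqref{eq:convex} in each factor $Y$. This gives $i_c=i$ and $j_c=j$ for all $c$.

Thus the $c$'th pass of $Q$ is a walk in gadget $z_c$ with the same endpoints as $P'$. Apply the induction hypothesis to each pass and sum.
\end{proof}

\subsection{Words Containing an Expander Walk}
Fix a level $k\ge1$ and a path $P'$, so that $z_1,\dots,z_{\ell_k}$ is the random walk \eqref{eq:walk}. Let $\omega$ be a fixed word over the alphabet $\Gamma_k$. An \emph{occurrence} is an interval of $\omega$ that contains $(z_r)_{r\in Z}$ as a subsequence, for some $Z\subseteq[\ell_k]$ with $|Z|\ge\ell_k/h$.

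\begin{lemma}\label{lem:order}
The expected maximum number of pairwise disjoint occurrences is at most $\displaystyle\frac{160h^2}{2^k}\cdot\frac{|\omega|}{N_k}$.
\end{lemma}
\begin{proof}
Put $\rho=|\omega|/N_k$. Split $[\ell_k]$ into $2^k$ \emph{windows} of $2h^2$ consecutive indices. Split $\omega$ into \emph{blocks} of $\lfloor N_k/(32h)\rfloor$ consecutive letters, where the last block may be shorter. There are at most $64h\rho$ boundaries between blocks.

Take a maximum family of disjoint occurrences, and fix the set $Z$ and the subsequence of each. We have $|Z|\ge2^{k+1}h$, and the windows that contain fewer than $h$ indices of $Z$ account for at most $2^kh$ of them. So at least $2^k/(2h)$ windows contain $h$ or more indices of $Z$. In each such window choose a set $I$ of $h$ of these indices, and call the corresponding $h$ positions of $\omega$ a \emph{piece} with index set $I$. It suffices to show that the expected total number of pieces is at most $80h\rho$.

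The intervals spanned by different pieces are disjoint. Hence at most $64h\rho$ pieces span a boundary between blocks.

To count the other pieces, fix a block and an index set $I$. Let $\nu(z)$ be the number of times the letter $z$ appears in the block, and let $V_c=\{z\mid\nu(z)\ge c\}$. Then $|V_c|\le N_k/(32h)$, and $\sum_{c\ge1}|V_c|$ is the length of the block. Different pieces use different positions, so the number of pieces with index set $I$ inside the block is at most
\[
\min_{r\in I}\nu(z_r)=\sum_{c\ge1}\mathbf 1\left[z_r\in V_c\text{ for all }r\in I\right]~.
\]
Let $H$ be the coordinate projection onto $V_c$, and let $T$ be the transition matrix of the walk. As $T$ is doubly stochastic, $T^j-\Pi=(T-\Pi)^j$ for every $j\ge1$. By Lemma~\ref{lem:generators},
\[
\|HT^jH\|\le\|H\Pi H\|+\|T-\Pi\|^j\le\frac1{16h}~.
\]
The walk starts from the uniform distribution. If $j_1,\dots,j_{h-1}$ are the gaps between consecutive elements of $I$, then
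\[
\Pr\left[z_r\in V_c\text{ for all }r\in I\right]=\frac1{N_k}\mathbf 1_{V_c}^{\top}(HT^{j_1}H)\cdots(HT^{j_{h-1}}H)\mathbf 1_{V_c}\le\frac{|V_c|}{N_k}\cdot\frac1{(16h)^{h-1}}~.
\]
There are at most $2^k\binom{2h^2}{h}\le(4eh)^h$ possible index sets. Summing over $c$, over the blocks, and over $I$, the expected number of pieces inside blocks is at most $\rho\cdot(4eh)^h/(16h)^{h-1}\le16h\rho$.
\end{proof}

\subsection{Words Containing a Canonical Path}
Let $\sigma$ be a word whose letters are entry edges of $G_k$. We define recursively when $\sigma$ \emph{covers} a canonical path $P$.
\begin{itemize}
\item For $k=0$, the word $\sigma$ covers $P$ if it contains the entry edge of $P$.
\item For $k\ge1$, it covers $P$ if there are a set $Z\subseteq[\ell_k]$ with $|Z|\ge\ell_k/h$ and disjoint intervals $(I_r)_{r\in Z}$ of $\sigma$, appearing in the order of $r$, such that the letters of $I_r$ that lie in gadget $z_r$ form a word that covers $P'$.
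\end{itemize}
Let $\mu(\sigma,P)$ be the maximum number of disjoint intervals of $\sigma$ that each cover $P$.

\begin{claim}\label{clm:dense}
If $\sigma$ contains at least a $\frac78$ fraction of the entry edges of $P$ as a subsequence, in their order along $P$, then $\sigma$ covers $P$.
\end{claim}
\begin{proof}
Let $\epsilon_k=\frac12(1-\frac1h)^k$, which is at least $\frac18$ for $k\le h$. We show by induction that it suffices for the missing fraction to be at most $\epsilon_k$. For $k=0$, this means that the only entry edge is present. For $k\ge1$, by Markov's inequality at most $(1-\frac1h)\ell_k$ passes miss more than an $\epsilon_{k-1}$ fraction of their entry edges. Let $Z$ consist of the other passes, and let $I_r$ be the interval spanned by the matched letters of pass $r$. The induction hypothesis applies to each $I_r$.
\end{proof}

\begin{lemma}\label{lem:mult}
For every word $\sigma$ over the entry edges of $G_k$ and a random canonical path $P$,
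\[
\E[\mu(\sigma,P)]\le\frac{|\sigma|}{M_k}\cdot\prod_{j=1}^k\frac{160h^2}{2^j}~.
\]
\end{lemma}
\begin{proof}
For $k=0$, $\mu(\sigma,P)$ is the number of appearances of a uniformly random entry edge, whose mean is $|\sigma|/N_0$.

For $k\ge1$, condition on $P'$. Let $\sigma_z$ be the subsequence of $\sigma$ formed by the letters in gadget $z$. In a finite family of intervals, the maximum number of disjoint members equals the minimum number of points that hit all members. So we can mark $\mu(\sigma_z,P')$ positions of $\sigma_z$ such that every interval of $\sigma_z$ that covers $P'$ contains a mark. Do this for every $z$. Let $\omega$ list the gadgets of all marked positions, in their order in $\sigma$. The word $\omega$ depends only on $\sigma$ and $P'$, and $|\omega|=\sum_z\mu(\sigma_z,P')$.

If an interval of $\sigma$ covers $P$, then each of its subintervals $I_r$ contains a mark of gadget $z_r$. Its marks therefore form an occurrence in $\omega$, and disjoint intervals give disjoint occurrences. By Lemma~\ref{lem:order},
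\[
\E[\mu(\sigma,P)\mid P']\le\frac{160h^2}{2^k}\cdot\frac1{N_k}\sum_{z\in\Gamma_k}\mu(\sigma_z,P')~.
\]
Take the expectation over $P'$, apply the induction hypothesis to each $\sigma_z$, and use $\sum_z|\sigma_z|=|\sigma|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}
Let $G$ consist of $\lfloor n/|V(G_J)|\rfloor$ disjoint copies of $G_J$, padded to $n$ vertices with isolated vertices. Let $M$ be its total number of entry edges. By Claims~\ref{clm:groupsize} and~\ref{clm:graphsize}, we have $M\ge n/24$ and $|E(G)|\le3n$. A random canonical path of $G$ is a random canonical path in a uniformly random copy. Put
\[
W:=\prod_{k=1}^J\frac{2^k}{160h^2},\qquad L:=5h\Lambda_J~.
\]
Every canonical path has length at most $L$. Averaging Lemma~\ref{lem:mult} over the copies gives
\begin{equation}\label{eq:mult}
\E[\mu(\sigma,P)]\le\frac{|\sigma|}{MW}\qquad\text{for every word $\sigma$ over the entry edges of $G$.}
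\end{equation}

\begin{lemma}\label{lem:final}
Every distribution over clan embeddings of $G$ with expected distortion $t$ has in its support a DAG $D$ for which one of the following holds:
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item $|E(D)|\ge n\cdot2^{h^4}$;
\item $|E(D)|\ge MW/4$, and some vertex has at least $W/4$ copies in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d_D(P)$ for the distance in $D$ from the first vertex of $P$ to its last. By averaging, some $D$ in the support has $\E_P[d_D(P)]\le tL$. If $|E(D)|>MN_0/(128tL)$, then (a) holds, because $N_0\ge2^{h^5}$ and $tL=2^{O(h^2)}$. We will thus assume that $|E(D)|\le MN_0/(128tL)$.

\emph{From the DAG to a word.} For every edge $(x,y)$ of $D$, fix a shortest path from $\pi(x)$ to $\pi(y)$ in $G$, and call it the \emph{trace} of the edge. Its length is at most the weight of the edge. Consider all distinct pairs $(f,y)$ such that $f$ is an entry edge, and $y$ is the head of an edge of $D$ whose trace ends with $f$. Sort these pairs by the position of $y$ in a fixed topological order of $D$, breaking ties arbitrarily. Let $\sigma$ be the resulting sequence of entry edges.

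Clearly $|\sigma|\le|E(D)|$. Also, in each pair $y$ is a copy of the center that $f$ enters. So $|\sigma|$ is at most $M$ times the largest number of copies of a vertex. It therefore suffices to prove that $|\sigma|\ge MW/4$.

\emph{Shortcuts are rare.} Call a crossing \emph{bypassed} if it is a subpath of the trace of an edge of weight at most $2tL$. At most $2tL\cdot|E(D)|\le MN_0/64$ of the $MN_0$ crossings are bypassed. Every crossing of $P$ is uniformly distributed. By Markov's inequality, with probability at least $\frac34$ at most $\Lambda_J/16$ crossings of $P$ are bypassed. Also by Markov's inequality, $d_D(P)\le2tL$ with probability at least $\frac12$. With probability at least $\frac14$ both events hold. Fix such a path $P$.

\emph{The word covers $P$.} Take a path in $D$ of weight $d_D(P)$ between copies of the endpoints of $P$, and let $Q$ be the concatenation of its traces. Then $|Q|\le2tL\le K\Lambda_J/16$. By Lemma~\ref{lem:forced}, at least $\frac{15}{16}\Lambda_J$ crossings of $P$ appear in $Q$ in order. At least $\frac78\Lambda_J$ of them are not bypassed.

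The two edges of such a crossing lie in different traces. Hence its entry edge is the last edge of the trace of some edge on the path in $D$. The heads of these edges strictly increase in the topological order. So $\sigma$ contains these entry edges as a subsequence, and by Claim~\ref{clm:dense} it covers $P$.

We conclude that $\E[\mu(\sigma,P)]\ge\frac14$. By \eqref{eq:mult}, $|\sigma|\ge MW/4$.
\end{proof}

Since $J=\log\gamma-O(\log h)$,
\[
\log W=\frac{J(J+1)}2-J\log(160h^2)\ \ge\ \frac12\log^2\gamma-O(\log\gamma\cdot\log h)~.
\]
Moreover, $h^4\ge\log^2\gamma$. So either alternative of Lemma~\ref{lem:final} gives the bound of Theorem~\ref{thm:lb}. \qed

\paragraph*{Proof of Corollary~\ref{cor:steiner}, item 3.}
Take $t=\log n/h^{11}$. Then $J\ge5\log h-1$, and so $W>8$. The disjoint union of two dominating DAGs over $V$ is a clan embedding with two copies of each vertex, which excludes alternative (b) of Lemma~\ref{lem:final}. Hence expected distortion $t$ requires sparsity at least $\frac n2\cdot2^{h^4}$, which is not $\tilde O(n)$. \qed

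\section{Conclusion and Open Problems}
We determined the size needed for a clan embedding into a DAG with distortion $t$, including the leading constant in the exponent. At near-linear size, copies of vertices improve the distortion from about $\log n$ by a factor of $2^{\Theta(\sqrt{\log\log n})}$, and no further. Some questions remain.
\begin{enumerate}
\item Arbitrary Steiner points. Our lower bound expands every edge of the DAG into a path of $G$. This is not available for a Steiner point that has no location in $G$ and is only required to preserve domination between the original vertices. Can such points give constant distortion with $\tilde O(m)$ edges?
\item Running time. Our construction uses exact distances between up to $\sqrt n$ hubs. Can the trade-off of Theorem~\ref{thm:ub} be achieved in time close to the size of the output?
\item Flows. The DAGs of \cite{HJS26} for maximum flow have $m^{1+o(1)}$ edges and approximation ratio $n^{o(1)}$. What is the optimal trade-off there, and can both losses be polylogarithmic?
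\end{enumerate}

\end{document}
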